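\documentclass[preprint,amsmath,amssymb,aps,prc,nofootinbib]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Dispersive bounds on the masses and widths of open-charm mesons in a hot pion gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-sided bounds are derived for the mass shift and width of the $D$ meson in a pion gas. They hold at first order in the pion density, include all partial waves and inelastic channels, and need no model of the excited charmed states. They follow from forward dispersion relations, the Goldberger-Miyazawa-Oehme sum rule and two inequalities on the isospin-$3/2$ cross section, and are optimal for this input. With lattice-constrained $S$ waves, and an isospin-$3/2$ cross section below both the isospin-$1/2$ one and 15~mb, we find $|\delta M_D|\lesssim11$~MeV and $16\lesssim\Gamma_D\lesssim61$~MeV at $T=150$~MeV. The drop of 40~MeV obtained in self-consistent unitarized calculations is far outside this range. We show that the self-energy used there contains an incorrect subtraction constant. In the heavy-quark limit, the part of the mass shift that is nonlinear in the density is proved to vanish at leading two-loop order. It is obtained in closed form at the next order, where it amounts to 0.2~MeV. Bounds for the $D^*$, $D_s$ and $D_s^*$ masses are also given.
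\end{abstract}

\maketitle

\section{Introduction}

The thermal modification of open-charm mesons affects charmonium dissociation, charm transport and the survival of hadronic molecules in heavy-ion collisions (see~\cite{Das,Review} for reviews). Its simplest setting is a gas of pions, and even there the published results disagree in size and in sign.

Fuchs \emph{et al.}~\cite{Fuchs} saturated the forward $D\pi$ amplitude with Breit-Wigner resonances and found a mass drop of 30~MeV at $T=200$~MeV. The self-consistent calculation of Ref.~\cite{Cleven} gave a sizable width but no significant shift. Monta\~na, Ramos, Tolos and Torres-Rincon~\cite{Montana} used unitarized $S$-wave amplitudes from a next-to-leading-order chiral Lagrangian. At $T=150$~MeV they obtained $\delta M\simeq-40$~MeV and $\Gamma\simeq70$~MeV for the $D$ and $D^*$, and $\delta M\simeq-20$~MeV for the $D_s$ and $D_s^*$. These values have served as a benchmark for lattice QCD~\cite{Aarts}. Braaten, He, Ingles and Jiang~\cite{Braaten} later kept the $D^*D\pi$ coupling, at lowest order in the pion interactions, and found an \emph{upward} $D$ shift below 2~MeV at $T=115$~MeV. Each of these calculations retains part of the amplitude, and none bounds the part that it omits.

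In this work we bound the omitted part. We start from the virial formula that Leutwyler and Smilga applied to the nucleon~\cite{LS} (see also~\cite{EI}). For the nucleon the forward amplitude is measured, whereas for the $D$ meson only the low-energy region is constrained. We replace the missing data by positivity and a sum rule. Sum rules of this type were used for the pion couplings of heavy mesons by Chow and Pirjol~\cite{CP}, and positivity was used for $D\pi$ low-energy constants by Du \emph{et al.}~\cite{Du}. To our knowledge, the resulting thermal bounds and the two-loop result for the nonlinear terms are new.

Section~\ref{sec:form} derives the bounds and states the two-loop result. In Sec.~\ref{sec:res} we evaluate them and compare with earlier work, and Sec.~\ref{sec:con} summarizes their scope. Two appendices contain the series for the thermal kernel and the two-loop calculation.

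\section{$D$-meson self-energy from forward scattering}
\label{sec:form}

We work in the isospin limit, with pion mass $m=138$~MeV, $D$ mass $M=1867$~MeV and pion decay constant $F=92.4$~MeV. The $D$ meson is at rest in the bath. A pion of momentum $k$ has energy $\omega_k=\sqrt{k^2+m^2}$ and occupation number $n_k=1/(e^{\omega_k/T}-1)$. Terms of order $e^{-M/T}$ are dropped.

\subsection{Forward amplitudes and sum rule}

Let $f_I$ be the forward $D\pi$ amplitude of isospin $I$ in the rest frame of the $D$. The total cross section is $\sigma_I=4\pi\,{\rm Im}f_I/k$. The crossing-even and crossing-odd combinations are
\be
f^+=\tfrac13(f_{1/2}+2f_{3/2})\ ,\qquad f^-=\tfrac13(f_{1/2}-f_{3/2})\ ,
\ee
and likewise for $\sigma^\pm$ and the scattering lengths $a^\pm$. At threshold, $f^\pm(m)=(1+m/M)a^\pm$, with $a>0$ for weak attraction. We will use the identity
\be\label{eq:split}
\sigma^+=\sigma^-+\sigma_{3/2}\ .
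\ee

As in $\pi N$ scattering, we assume the standard forward dispersion relations, with one subtraction for $f^+$ and none for $f^-$. The first reads
\be\label{eq:disp}
f^+(\omega_k)=f^+(m)+\frac{k^2}{2\pi^2}\int_0^\infty dq\,\frac{\sigma^+(q)}{q^2-k^2-i0}\ .
\ee
The second, evaluated at threshold, is the Goldberger-Miyazawa-Oehme sum rule~\cite{GMO},
\be\label{eq:gmo}
\int_0^\infty\frac{dq}{\omega_q}\,\sigma^-(q)=\frac{2\pi^2}{m}\,f^-(m)\ .
\ee
The $D^*$ lies just above threshold. It is therefore included in $\sigma_{1/2}$ as a narrow resonance, and there is no separate pole term.

\subsection{Thermal kernels}

The part of the pole position that is linear in $n_k$ is~\cite{LS,EI}
\be\label{eq:virial}
\delta M-\frac i2\Gamma=-3\int\frac{d^3k}{(2\pi)^3\,2\omega_k}\,n_k\,4\pi f^+(\omega_k)\ .
\ee
This formula involves no chiral or heavy-mass expansion. Unless stated otherwise, $\delta M$ and $\Gamma$ denote this linear part. We insert Eq.~(\ref{eq:disp}), exchange the integrations at a finite imaginary part of the denominator, and then take the limit. The result is
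\begin{align}
\delta M&=-\frac3\pi f^+(m)\,{\cal I}-\frac{3}{2\pi^3}\int_0^\infty dq\,\sigma^+(q)\,W(q)\ ,\label{eq:mass}\\
\Gamma&=\frac{3}{2\pi^2}\int_0^\infty dq\,\sigma^+(q)\,w(q)\ ,\label{eq:width}
\end{align}
where
\be\label{eq:kern}
{\cal I}=\int_0^\infty dk\,\frac{k^2n_k}{\omega_k}\ ,\qquad
w(k)=\frac{k^3n_k}{\omega_k}\ ,\qquad
W(q)={\rm PV}\!\int_0^\infty dk\,\frac{k\,w(k)}{q^2-k^2}\ .
\ee
For $m=0$, $qW$ is proportional to the Farley-Wing function that governs blackbody shifts of atomic levels~\cite{FW}. A series for $m\neq0$ is derived in Appendix~\ref{app:ker}.

Two properties of $W$ are needed. First, ${\rm PV}\!\int_0^\infty dq/(q^2-k^2)=0$ implies
\be\label{eq:zero}
\int_0^\infty dq\,W(q)=0\ .
\ee
A constant cross section thus contributes to the width but not to the integral in Eq.~(\ref{eq:mass}).

Second, \emph{the ratio $W/w$ increases strictly with $q$ and decreases strictly with $T$}. To prove this, set $\varphi(k)=k\,w(k)$ and substitute $k=qe^{\pm y}$ in Eq.~(\ref{eq:kern}):
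\be\label{eq:ratio}
\frac{W(q)}{w(q)}=\int_0^\infty\frac{dy}{2\sinh y}\left[\frac{\varphi(qe^{-y})}{\varphi(q)}-\frac{\varphi(qe^{y})}{\varphi(q)}\right]\ .
\ee
The logarithmic slope of $\varphi$ is
\be
\frac{d\ln\varphi}{d\ln k}=4-\frac{k^2}{\omega_k^2}\left(1+\frac{x}{1-e^{-x}}\right)\ ,\qquad x=\frac{\omega_k}{T}\ .
\ee
It decreases with $k$ and increases with $T$. The first ratio in the bracket is the exponential of minus the integrated slope, so it increases with $q$ and decreases with $T$. The second ratio does the opposite. This proves the statement.

Since $W(0)=-{\cal I}<0$ and $W>0$ at large $q$, the kernel has exactly one zero $q_0(T)$, and this zero increases with $T$. Scattering below $q_0$ raises the mass, and scattering above $q_0$ lowers it.

\subsection{Bounds on the mass and width}

Suppose that the scattering lengths are known, together with the cross sections for $q<k_1$. Let $\delta M_0$ and $\Gamma_0$ be the right-hand sides of Eqs.~(\ref{eq:mass}) and (\ref{eq:width}) with the integrals cut off at $k_1$. The sum rule fixes the remaining strength,
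\be\label{eq:R}
R\equiv\int_{k_1}^\infty\frac{dq}{\omega_q}\,\sigma^-=\frac{2\pi^2}{m}f^-(m)-\int_0^{k_1}\frac{dq}{\omega_q}\,\sigma^-\ .
\ee
For $q>k_1$ we assume only that
\be\label{eq:hyp}
\sigma_{3/2}(q)\le\sigma_{1/2}(q)\ ,\qquad \sigma_{3/2}(q)\le\bar\sigma\ .
\ee
These inequalities express the fact that the $I=3/2$ channel is exotic and has no $c\bar q$ resonances. The $I=1/2$ channel may contain any number of resonances, of any spin and inelasticity.

For real $\alpha$ and $\beta$, define $h=-3\alpha W/(2\pi^3)+3\beta w/(2\pi^2)$. Equations~(\ref{eq:split}), (\ref{eq:mass}) and (\ref{eq:width}) give
\be
\alpha(\delta M-\delta M_0)+\beta(\Gamma-\Gamma_0)=\int_{k_1}^\infty\frac{dq\,\sigma^-}{\omega_q}\,\omega_qh+\int_{k_1}^\infty dq\,\sigma_{3/2}\,h\ .
\ee
The first integral is taken over a positive measure of total weight $R$. In the second, $0\le\sigma_{3/2}\le\bar\sigma$. Hence
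\be\label{eq:bound}
\alpha(\delta M-\delta M_0)+\beta(\Gamma-\Gamma_0)\le R\,\sup_{q>k_1}\omega_qh(q)+\bar\sigma\int_{k_1}^\infty dq\,\max\{h(q),0\}\ .
\ee

This bound cannot be improved with the stated input. Equality is approached by concentrating $\sigma^-$ where $\omega_qh$ approaches its supremum, and by taking $\sigma_{3/2}=\bar\sigma$ where $h>0$ and zero elsewhere. The dispersion relations turn these nonnegative cross sections into analytic, crossing-symmetric forward amplitudes with the prescribed scattering lengths.

If $k_1\ge q_0(T)$, both kernels are positive for $q>k_1$. The choices $(\alpha,\beta)=(\pm1,0)$ and $(0,\pm1)$ then give
\be\label{eq:main}
\delta M_0-A_MR-B_M\bar\sigma\le\delta M\le\delta M_0\ ,\qquad
\Gamma_0\le\Gamma\le\Gamma_0+A_\Gamma R+B_\Gamma\bar\sigma\ ,
\ee
with
\begin{align}
A_M&=\frac{3}{2\pi^3}\sup_{q>k_1}\omega_qW\ ,&
B_M&=\frac{3}{2\pi^3}\int_{k_1}^\infty dq\,W=-\frac{3}{2\pi^3}\int_0^{k_1}dq\,W\ ,\nonumber\\
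A_\Gamma&=\frac{3}{2\pi^2}\sup_{q>k_1}\omega_qw\ ,&
B_\Gamma&=\frac{3}{2\pi^2}\int_{k_1}^\infty dq\,w\ .
\end{align}

The assumptions (\ref{eq:hyp}) enter Eq.~(\ref{eq:main}) in a limited way. The upper limit on $\delta M$ and the lower limit on $\Gamma$ do not use them. In the other two limits, $\bar\sigma$ need only bound the average of $\sigma_{3/2}$ with weight $W$ or $w$, so logarithmic growth at high energy is allowed. If $\sigma^-$ is negative somewhere, these two limits still hold with $R$ replaced by $R+\int_{k_1}^\infty dq\,\max\{-\sigma^-,0\}/\omega_q$.

\subsection{Terms nonlinear in the pion density}

Corrections to Eq.~(\ref{eq:virial}) can be calculated in chiral perturbation theory, counting $T\sim m\sim Q$. We do so in the heavy-quark limit, where the $D$ and $D^*$ are degenerate, and keep the axial $D^*D\pi$ coupling. The spin- and isospin-independent interaction of order $Q^2$ is
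\be\label{eq:HS}
H_S=\kappa_0Y+\kappa_1X+\kappa_2Z\ ,
\ee
where, in the usual two-flavor notation,
\be
X=\frac{F^2}{4}{\rm Tr}\,u_\mu u^\mu\ ,\qquad
Y=\frac{F^2}{4}\left(4m^2-{\rm Tr}\,\chi_+\right)\ ,\qquad
Z=\frac{F^2}{4}{\rm Tr}\,u_0u_0\ .
\ee
These operators begin with $\frac12(\partial_\mu\pi)^2$, $\frac12m^2\pi^2$ and $\frac12\dot\pi^2$, respectively.

Nonlinear terms first arise at two loops, at order $Q^5$. In Appendix~\ref{app:two} we prove that their contribution to the mass vanishes at that order, and that the complete result at order $Q^6$ is
\be\label{eq:nl}
\delta M_{\rm nl}=\frac{3m^2{\cal I}^2}{32\pi^4F^2}\Big[\kappa_0(1-\eta)+\kappa_1(2-\eta)-\kappa_2(1+\eta)\Big]\ ,\qquad
\eta=\frac{m^2}{\cal I}\int_0^\infty dk\,\frac{n_k}{\omega_k}\ .
\ee
It does not depend on the axial coupling, and it vanishes for $m\to0$. In the combined chiral and heavy-quark limit, Eq.~(\ref{eq:virial}) therefore gives the full mass shift through order $T^6$.

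In that limit $f^+(0)=0$ by the Adler zero, and $\sigma^+=O(q^2)$ at small $q$. The integral in Eq.~(\ref{eq:disp}) can then be evaluated at $k=0$ to leading order, and
\be\label{eq:T4}
\delta M=-\frac{\pi T^4}{10}\int_0^\infty\frac{dq}{q^2}\,\sigma^+(q)+o(T^4)\ .
\ee
The absence of a $T^2$ term is known from the nucleon case~\cite{LS}. It provides a test for any model of the self-energy.

\section{Results}
\label{sec:res}

All numbers below were evaluated by hand from the formulas in the text and the series in Appendix~\ref{app:ker}. Integrals over $0<q<k_1$ use the trapezoidal rule on the grid of Table~\ref{tab:grid}. Its endpoint correction changes the masses and widths by less than 0.2~MeV.

\subsection{Scattering input at $T=0$}

We choose $k_1=450$~MeV, which corresponds to $\sqrt s=2.29$~GeV. Table~\ref{tab:grid} shows that $W(k_1)>0$ at $T=150$~MeV. By the monotonicity proved above, Eq.~(\ref{eq:main}) then applies at all lower temperatures as well. Below $k_1$ we take the cross sections to consist of the $D^*$ and the two elastic $S$ waves.

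Let $p=qM/\sqrt s$ be the center-of-mass momentum, so that $dq/\omega_q=d\sqrt s/p$. The $D^*$ contributes $\sigma_{1/2}=6\pi^2\Gamma_*\,\delta(\sqrt s-M_{D^*})/p^2$, where $\Gamma_*$ is its strong width. Isospin symmetry then fixes its weight in the sum rule,
\be
c_*=\frac{3\pi^2\,\Gamma(D^{*+}\to D^0\pi^+)}{p^3}=10.7~{\rm mb}\ ,
\ee
from the partial width 56.5~keV at $p=39.35$~MeV~\cite{PDG}. The resonance lies at $q_*\simeq31$~MeV, or $\omega_*\simeq142$~MeV, and shifts the $D$ mass by
\be\label{eq:born}
\delta M_*=-\frac{3}{2\pi^3}\,c_*\,\omega_*\,W(q_*)\ .
\ee

For the $S$ waves we use the unitarized Weinberg-Tomozawa amplitude, with a constant adjusted to the scattering length:
\be\label{eq:swave}
p\cot\delta_I=\frac1{a_I}+\frac{8\pi F^2}{C_I}\left(\frac1{\sqrt{p^2+m^2}}-\frac1m\right)\ ,\qquad
\sigma_I=\frac{4\pi\sin^2\delta_I}{p^2}\ .
\ee
Here $C_{1/2}=2$ and $C_{3/2}=-1$. The lattice-based values are $a_{3/2}=-0.100(2)$~fm and $a_{1/2}=0.37^{+0.03}_{-0.02}$~fm~\cite{Liu}. We take $a_{3/2}=-0.10$~fm and a wider range for $a_{1/2}$.

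For $a_{1/2}=0.30$, $0.37$ and $0.45$~fm, Eq.~(\ref{eq:swave}) has a pole at about $2108-186i$, $2098-128i$ and $2084-92i$~MeV, respectively. For comparison, the lower $D_0^*(2300)$ pole is at $2105-102i$~MeV in Ref.~\cite{Alb} and at $2082-86i$~MeV in Ref.~\cite{Montana}. For the same three choices, the right-hand side of Eq.~(\ref{eq:gmo}) is 40.4, 47.5 and 55.6~mb. The $S$ waves below $k_1$ account for 13.9, 23.3 and 34.7~mb of it.

We do not use the femtoscopic scattering lengths~\cite{ALICE}, which are compatible with zero. If $\sigma^-\ge0$, the $D^*$ term in Eq.~(\ref{eq:gmo}) alone requires $a_{1/2}-a_{3/2}\gtrsim0.1$~fm.

Our reference value for the exotic channel is $\bar\sigma=15$~mb. This is an assumption. It is three times the $S$-wave cross section at $k_1$, and about twice the additive-quark estimate $\sigma_{\pi N}/3\approx8$~mb. The bounds are linear in $\bar\sigma$ and can be read off for any other value.

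\begin{table}[htbp]
\begin{tabular}{|r|rr|rr|r|rrr|}
\hline
&\multicolumn{2}{c|}{$T=100$ MeV}&\multicolumn{2}{c|}{$T=150$ MeV}&&\multicolumn{3}{c|}{$\sigma_{1/2}$ for $a_{1/2}$ (fm)}\\
$q$&$W$&$w$&$W$&$w$&$\sigma_{3/2}$&0.30&0.37&0.45\\
\hline
0&$-4.99$&0&$-16.61$&0&1.26&11.3&17.2&25.4\\
75&$-5.92$&0.71&$-18.93$&1.45&1.49&14.6&23.5&37.2\\
150&$-5.16$&2.48&$-18.62$&5.73&2.08&23.6&42.6&75.4\\
225&$-2.69$&3.32&$-14.03$&8.97&2.80&33.8&61.7&97.1\\
300&$-0.46$&3.12&$-8.37$&10.17&3.50&38.3&60.1&73.0\\
375&0.91&2.47&$-3.43$&9.88&4.11&36.1&47.5&49.6\\
450&1.53&1.76&0.25&8.78&4.58&31.0&36.2&35.4\\
\hline
600&1.56&0.75&4.08&5.89&&&&\\
750&1.13&0.27&4.86&3.45&&&&\\
900&0.76&0.09&4.34&1.85&&&&\\
1200&0.37&0.01&2.68&0.46&&&&\\
\hline
\end{tabular}
\caption{Thermal kernels (in $10^3$~MeV$^2$) and $S$-wave cross sections (in mb) as functions of the pion momentum $q$ (in MeV). Note that ${\cal I}=-W(0)$ and $1~{\rm mb}=2.568\times10^{-6}$~MeV$^{-2}$.}
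\label{tab:grid}
\end{table}

\subsection{Masses and widths at $T\neq0$}

\subsubsection{$J=0$ case: $D$ and $D_s$}

The maximum of $\omega_qW$ is $0.96\times10^6$~MeV$^3$ at $T=100$~MeV, near $q=610$~MeV. At $T=150$~MeV it is $3.96\times10^6$~MeV$^3$, near $q=880$~MeV. In MeV/mb, the coefficients in Eq.~(\ref{eq:main}) are
\be
(A_M,B_M,A_\Gamma,B_\Gamma)=
\begin{cases}
(0.120,\ 0.140,\ 0.324,\ 0.112)\ ,&T=100~{\rm MeV}\ ,\\
(0.492,\ 0.669,\ 1.61,\ 1.00)\ ,&T=150~{\rm MeV}\ .
\end{cases}
\ee
The resulting limits are collected in Table~\ref{tab:res}.

\begin{table}[htbp]
\begin{tabular}{|ccc|rrr|rr|rr|}
\hline
$T$&$a_{1/2}$ (fm)&$R$ (mb)&threshold&$D^*$&$S$ waves&$\delta M_{\min}$&$\delta M_0$&$\Gamma_0$&$\Gamma_{\max}$\\
\hline
100&0.30&15.8&$-0.86$&0.99&1.05&$-2.8$&1.2&4.9&11.7\\
100&0.37&13.4&$-1.47$&0.99&1.78&$-2.4$&1.3&7.3&13.4\\
100&0.45&10.1&$-2.16$&0.99&2.94&$-1.6$&1.8&9.8&14.8\\
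\hline
150&0.30&15.8&$-2.88$&3.24&6.35&$-11.1$&6.7&15.8&56.4\\
150&0.37&13.4&$-4.89$&3.24&10.03&$-8.3$&8.4&23.0&59.7\\
150&0.45&10.1&$-7.19$&3.24&14.85&$-4.1$&10.9&29.5&60.9\\
\hline
\end{tabular}
\caption{Bounds $\delta M_{\min}\le\delta M_D\le\delta M_0$ and $\Gamma_0\le\Gamma_D\le\Gamma_{\max}$ for $\bar\sigma=15$~mb. Columns 4--6 are the three contributions to $\delta M_0$. Entries are in MeV unless indicated.}
\label{tab:res}
\end{table}

We draw the following conclusions.
\begin{enumerate}
\item Over the range of inputs in Table~\ref{tab:res},
\be\label{eq:final}
\begin{aligned}
T=100~{\rm MeV}:&\quad -3\lesssim\delta M_D\lesssim2~{\rm MeV}\ ,&\quad 5&\lesssim\Gamma_D\lesssim15~{\rm MeV}\ ,\\
T=150~{\rm MeV}:&\quad -11\lesssim\delta M_D\lesssim11~{\rm MeV}\ ,&\quad 16&\lesssim\Gamma_D\lesssim61~{\rm MeV}\ .
\end{aligned}
\ee
The shift is small because most of the sum rule is saturated at momenta where scattering raises the mass or has little effect. Too little strength remains above $q_0$ to lower it by much. A shift of $-40$~MeV would require $\bar\sigma\gtrsim58$~mb.

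\item The mass interval at $T=150$~MeV is stable under changes of the low-energy input. Changing $a_{3/2}$ by $\pm0.02$~fm moves its ends by less than 2~MeV. Rescaling $\sigma_{1/2}$ in the $S$ wave by $\pm20\%$, at fixed scattering lengths, moves them by less than 3~MeV. An additional uniform 1~mb in $\sigma^+$ below $k_1$, for instance from nonresonant $P$ waves, raises $\delta M_0$ by 0.7~MeV.

\item A large drop is excluded even without Eq.~(\ref{eq:swave}). Keep only the threshold and $D^*$ terms as known, and impose Eq.~(\ref{eq:hyp}) at all momenta. At $T=150$~MeV, Eq.~(\ref{eq:bound}) gives
\be
\frac{\delta M_D}{\rm MeV}\ge8.5-78.5\,\frac{a_{1/2}}{\rm fm}-7.8\,\frac{a_{3/2}}{\rm fm}-0.67\,\frac{\bar\sigma}{\rm mb}\ .
\ee
This equals $-20$ for the central scattering lengths and $-26$ for $a_{1/2}=0.45$~fm.

\item The $D_s$ is an isoscalar, so the sum rule is absent. If $0\le\sigma_{D_s\pi}\le\bar\sigma$, Eqs.~(\ref{eq:mass}) and (\ref{eq:zero}) give
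\be\label{eq:Ds}
\Big|\delta M_{D_s}+\frac3\pi f^+(m)\,{\cal I}\Big|\le\frac{3\bar\sigma}{2\pi^3}\int_{q_0}^\infty dq\,W\ .
\ee
With $a_{D_s\pi}=-0.002(1)$~fm~\cite{Liu}, the threshold term is 0.2~MeV at $T=150$~MeV. Thus $|\delta M_{D_s}|\lesssim10$~MeV for $\bar\sigma=15$~mb. A shift of $-20$~MeV would require an average $D_s\pi$ cross section of at least 30~mb above $q_0$.

\item The isospin-even tree amplitude of Ref.~\cite{Montana} fixes the constants in Eq.~(\ref{eq:HS}). In the notation of that reference,
\be
MF^2(\kappa_0,\kappa_1,\kappa_2)=\big(-2h_0-h_1,\ h_3-2h_2,\ 2(h_5-h_4)M^2\big)=(-0.52,\ 1.91,\ -1.50)\ .
\ee
At $T=150$~MeV one has $\eta=0.78$, and Eq.~(\ref{eq:nl}) gives $\delta M_{\rm nl}=+0.2$~MeV. This is the leading nonlinear term in the heavy-quark limit. It is not a bound on all nonlinear terms, since the chiral expansion need not converge quickly at this temperature and we have not computed the corrections from the $D^*$--$D$ splitting.
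\end{enumerate}

\subsubsection{$J=1$ case: $D^*$ and $D_s^*$}

For the vector mesons we use spin-averaged amplitudes. As in Ref.~\cite{Montana}, we relate the scattering lengths and the continuum to those of the pseudoscalars by heavy-quark spin symmetry. The pole terms differ, however.

A narrow state at pion energy $\omega_P$, with weight $c_P$ in Eq.~(\ref{eq:gmo}), contributes
\be
f^+_P(\omega_k)=\frac{c_P\,\omega_P\,k^2}{2\pi^2(\omega_P^2-\omega_k^2)}\ .
\ee
Pions couple to the spin of the light quark. Acting on a $D^*$, this spin operator gives a $D$ with relative weight $1/3$ and a $D^*$ with relative weight $2/3$. Neglecting recoil, the two poles have $(\omega_P,c_P)=(-\omega_*,c_*/3)$ and $(0,2c_*/3)$.

The total weight, and hence $R$, is unchanged, while $\delta M_*$ is replaced by $-\delta M_*/3$. Therefore
\be
\delta M_{D^*}=\delta M_D-\tfrac43\,\delta M_*\ ,
\ee
and $-15\lesssim\delta M_{D^*}\lesssim7$~MeV at $T=150$~MeV. The $D_s^*$ has no pole term in the isospin limit and obeys Eq.~(\ref{eq:Ds}).

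\subsection{Comparison with earlier calculations}

The self-energy written in Ref.~\cite{Montana} is built from an unsubtracted spectral representation of the $T$ matrix. For a $D$ meson at rest, its term linear in $n_k$ is
\be
\Pi_D=\int\frac{d^3k}{(2\pi)^3\,2\omega_k}\,n_k\,\frac1\pi\int ds'\,{\rm Im}\,T_{D\pi}(s')\left[\frac1{s'-s-i0}+\frac1{s'-u}\right]\ ,
\ee
with $s,u=M^2+m^2\pm2M\omega_k$. The sum over pion charges corresponds to $T_{D\pi}=-24\pi Mf^+$, and $\Pi_D=2M(\delta M-i\Gamma/2)$. This is Eq.~(\ref{eq:virial}) with $f^+$ replaced by
\be\label{eq:unsub}
\frac1{2\pi^2}\int dq\,\frac{q^2\sigma^+(q)}{q^2-k^2-i0}
=\frac1{2\pi^2}\int dq\,\sigma^+(q)+\frac{k^2}{2\pi^2}\int dq\,\frac{\sigma^+(q)}{q^2-k^2-i0}\ .
\ee

Comparison with Eq.~(\ref{eq:disp}) shows that the threshold value $f^+(m)$ has been replaced by the integrated cross section. That integral is positive and grows with the cutoff. In the chiral limit it produces a shift $-(T^2/4\pi)\int dq\,\sigma^+$, in conflict with Eq.~(\ref{eq:T4}). Iterating to self-consistency cannot remove this term, because the iteration only adds higher powers of the density.

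The effect is large at the physical pion mass too. Take $a_{1/2}=0.45$~fm, for which our pole nearly coincides with that of Ref.~\cite{Montana}. The region $q<k_1$ alone contributes 0.25~fm to the constant in Eq.~(\ref{eq:unsub}), whereas $f^+(m)=0.09$~fm. The excess lowers the mass by 13~MeV at $T=150$~MeV, and all higher momenta add to it with the same sign. We have not attempted to reproduce the full self-consistent result.

The constant in Eq.~(\ref{eq:unsub}) does not affect the linear part of the width. The value $\Gamma_D\simeq70$~MeV is somewhat above our upper limit, but we do not regard it as excluded. Nonlinear terms in the width are not suppressed; the Bose factor of the outgoing pion is an example.

The $D^*$ term (\ref{eq:born}) equals 1.5~MeV at $T=115$~MeV. This is close to the 1.6--1.8~MeV of Ref.~\cite{Braaten}, which includes isospin breaking and a recoil correction. Table~\ref{tab:res} shows that the contributions omitted there are individually as large or larger and have both signs. The sign of the total shift is therefore not fixed by the $D^*$ term.

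Lattice QCD finds a decrease of $20(7)$~MeV in the $D$ mass at $T=152$~MeV~\cite{Aarts}. That simulation has $m=239$~MeV and contains all hadrons, so Eq.~(\ref{eq:final}) does not apply to it. If such a drop persists at the physical point, any part beyond about 11~MeV must, under our assumptions, come from heavier hadrons or from multi-pion effects.

\section{Conclusions and Outlook}
\label{sec:con}

We have obtained optimal bounds, Eq.~(\ref{eq:bound}), on the mass shift and width of the $D$ meson at first order in the pion density. The unknown $I=1/2$ spectrum enters through a single number, which a sum rule determines. At $T=150$~MeV the bounds give $|\delta M_D|\lesssim11$~MeV. Single-pion scattering therefore cannot produce the 40~MeV drop of Ref.~\cite{Montana}, and an incorrect subtraction constant accounts for a substantial part of that value. The first nonlinear correction in the heavy-quark limit is given by Eq.~(\ref{eq:nl}) and is much smaller than the width of the allowed interval.

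The numerical limits are conditional on the low-energy input and on Eq.~(\ref{eq:hyp}). They do not include kaons or heavier hadrons, and they do not bound all orders in the density. We have not treated the thermal evolution of the positive-parity states.

A lattice determination of $I=3/2$ $D\pi$ scattering for $q$ between about 0.45 and 1~GeV would test the assumption on $\bar\sigma$ and narrow the intervals. Self-consistent calculations can be corrected at linear order by subtracting their spectral representation at threshold. The same bounds apply to $B$ mesons, once the $B^*$ is included as a pole below threshold.

\appendix

\section{Series for the thermal kernel}
\label{app:ker}

Equation~(\ref{eq:kern}) can be written as
\be
W(q)=-{\cal I}-q^2J(q)\ ,\qquad J(q)={\rm PV}\!\int_0^\infty dk\,\frac{k^2n_k}{\omega_k(k^2-q^2)}\ .
\ee
Expanding the Bose function gives ${\cal I}=mT\sum_{j\ge1}K_1(jm/T)/j$ and $J(0)=\sum_{j\ge1}K_0(jm/T)$. With $\nu_l=2\pi lT$ and $\mu_l=\sqrt{m^2+\nu_l^2}$, the second sum has the standard form
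\be
J(0)=\frac{\pi T}{2m}+\frac12\left(\ln\frac{m}{4\pi T}+\gamma_E\right)+\pi T\sum_{l\ge1}\left(\frac1{\mu_l}-\frac1{\nu_l}\right)\ .
\ee
In the difference $J(q)-J(0)=q^2\,{\rm PV}\!\int_0^\infty dk\,n_k/[\omega_k(k^2-q^2)]$ we insert
\be
\frac{n_k}{\omega_k}=T\sum_{l=-\infty}^{\infty}\frac1{k^2+\mu_l^2}-\frac1{2\omega_k}\ .
\ee
The two integrals that occur are
\begin{align}
{\rm PV}\!\int_0^\infty\frac{dk}{(k^2-q^2)(k^2+\mu^2)}&=-\frac{\pi}{2\mu(\mu^2+q^2)}\ ,\\
{\rm PV}\!\int_0^\infty\frac{dk}{(k^2-q^2)\,\omega_k}&=-\frac{{\rm arsinh}(q/m)}{q\,\omega_q}\ .
\end{align}
Collecting terms,
\be
J(q)=\frac{\pi Tm}{2\omega_q^2}+\frac{q}{2\omega_q}\,{\rm arsinh}\frac qm+\frac12\left(\ln\frac{m}{4\pi T}+\gamma_E\right)+\pi T\sum_{l\ge1}\left(\frac{\mu_l}{\omega_q^2+\nu_l^2}-\frac1{\nu_l}\right)\ .
\ee
For example, at $T=150$~MeV and $q=450$~MeV the four terms are $0.14677$, $0.90723$, $-1.01860$ and $-0.11862$. With ${\cal I}=16605$~MeV$^2$, this gives $W=0.25\times10^3$~MeV$^2$.

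\section{Two-loop terms nonlinear in the density}
\label{app:two}

In the heavy-quark limit the heavy spin decouples. The light degrees of freedom carry spin and isospin $1/2$, with Pauli matrices $\sigma^i$ and $\tau^a$. Through order $Q^2$, their coupling to the pion field at the position of the meson has the same form as for a static nucleon:
\be
H=\tau^aV^a+\sigma^i\tau^aA^{ia}+H_S+\sigma^i\tau^aB^{ia}\ .
\ee
The Weinberg-Tomozawa term $V$ and the axial term $A$ are of order $Q$, while $H_S$ and $B$ are of order $Q^2$. All four are real functions of the pion field. The function $A$ is odd in $\pi$. The others are even and start at order $\pi^2$. The pole position follows from the large-time behavior
\be
G(t)=\tfrac14{\rm Tr}\,\Big\langle{\cal T}e^{-i\int_0^tdt'H}\Big\rangle\ ,\qquad \ln G(t)\to-i\Big(\delta M-\frac i2\Gamma\Big)t\ ,
\ee
where $\delta M$ and $\Gamma$ now include all powers of the density.

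Nonlinear terms require at least two loops. Two-loop diagrams are of order $Q^5$ if they contain only $V$ and $A$, and of order $Q^6$ if they contain one $H_S$ or $B$. At two loops, pion self-interactions enter only through a tadpole insertion, which changes the pion mass and normalization. The pion propagator is then the sum of a vacuum part and a real thermal part. The nonlinear terms are those in which both loops are thermal. To compute them we may therefore treat $\pi$ as a real, stationary, classical random field, with a distribution invariant under rotations, isospin and $\pi\to-\pi$.

\emph{Order $Q^5$.} Let $U[V,A]$ be the time-ordered exponential with only $V$ and $A$, and let $C=\sigma^2\tau^2$. Complex conjugation followed by conjugation with $C$ reverses the sign of each Pauli matrix. Hence
\be
C\,U[V,A]^*\,C=U[V,-A]\ .
\ee
The substitution $\pi\to-\pi$ restores the sign of $A$ and leaves both $V$ and the distribution unchanged. Thus $G(t)$ is real. These terms contribute to the width but not to the mass.

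\emph{Order $Q^6$.} The candidates are a single vertex $H_S$ or $B$, taken alone, with one $V$, or with two $A$'s. The trace removes $B$ alone, $H_SV$ and $BV$. For the terms with two $A$'s, the traces are
\be
{\rm Tr}(\sigma^i\tau^a\,\sigma^j\tau^b)=4\delta^{ij}\delta^{ab}\ ,\qquad
{\rm Tr}(\sigma^i\tau^a\,\sigma^j\tau^b\,\sigma^k\tau^c)=-4\epsilon^{ijk}\epsilon^{abc}\ .
\ee
Neither depends on the order of the vertices, so the time ordering can be dropped.

Each $A\propto\partial_i\pi^a$ then appears only through $\int_0^tdt'A=b(t)-b(0)$. Here $b$ is a stationary field, whose modes are those of $\pi$ multiplied by the bounded factor $k_i/\omega_k$ and a constant. The connected correlator of these two factors with the quadratic vertex at time $t'$ is a sum of terms
\be
[c_1(t'-t)-c_1(t')]\,[c_2(t'-t)-c_2(t')]\ ,
\ee
where $c_1$ and $c_2$ are thermal two-point functions. Their spectra are square integrable, and so are the functions themselves. By the Cauchy-Schwarz inequality, the integral over $t'$ stays bounded as $t\to\infty$ and does not shift the pole. The disconnected term $\langle H_S\rangle\langle AA\rangle$ cancels in $\ln G$, and $\langle B\rangle=0$ by isospin. Only $\langle H_S\rangle$ remains.

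This expectation value follows from the pressure $P(T,m^2,F^2)$ of the pion gas. The pion Lagrangian is $X-Y$. It is proportional to $F^2$ at fixed chiral field, and its energy density is $2Z-X+Y$. Therefore
\be
\langle Y\rangle=-m^2\frac{\partial P}{\partial m^2}\ ,\qquad
\langle X-Y\rangle=F^2\frac{\partial P}{\partial F^2}\ ,\qquad
\langle2Z-X+Y\rangle=T\frac{\partial P}{\partial T}-P\ .
\ee
The two-loop part of the pressure with both loops thermal is~\cite{GL}
\be
P_2=-\frac{3m^2}{8F^2}\left(\frac{\cal I}{2\pi^2}\right)^2\equiv-\xi\ .
\ee
Differentiating ${\cal I}=\int_m^\infty d\omega\,k\,n_k$ gives $\partial\ln{\cal I}/\partial\ln m^2=-\eta/2$. Dimensional analysis then gives $\partial\ln{\cal I}/\partial\ln T=2+\eta$. The nonlinear parts of the three expectation values are
\be
\langle Y\rangle_2=\xi(1-\eta)\ ,\qquad
\langle X\rangle_2=\xi(2-\eta)\ ,\qquad
\langle Z\rangle_2=-\xi(1+\eta)\ .
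\ee
Substituting them into Eq.~(\ref{eq:HS}) gives Eq.~(\ref{eq:nl}).

\end{document}
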